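\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{l***}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wtd}{\widetilde}
\newcommand{\ov}{\overline}

\title[$p$-ranks of subvarieties of generic hypersurfaces]{The $p$-ranks of subvarieties of generic hypersurfaces in positive characteristic}
\author{Claude}
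\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the least $p$-rank of a curve on a generic surface of degree $d\geq 34$ in $\PP^3$ is $\binom{d-1}{2}-3$, for every prime $p$.
For these degrees, this establishes in positive characteristic the sharp genus bound conjectured by Harris and proved by Xu over the complex numbers.
We obtain a sharp bound for divisors in higher dimensions as well, and we extend to positive characteristic Ein's theorem that subvarieties of generic hypersurfaces have positive geometric genus, with the same bound on the degree.
The proofs move a subvariety inside an open Calabi--Yau variety and use $p$-adic \'etale cohomology, which is unaffected by inseparability.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\subset \PP^N$ be a hypersurface of degree $d$ over an algebraically closed field, with $N\geq 3$.
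We call $X$ \emph{generic} if it has an equation whose coefficients are algebraically independent over the prime field.
Over an uncountable field, a very general hypersurface is generic.

In characteristic zero, the subvarieties of a generic hypersurface of large degree are severely restricted.
Clemens \cite{Cle86} showed that $X$ contains no rational curve if $d\geq 2N-1$.
Ein \cite{Ein88} showed that every $k$-dimensional subvariety has positive geometric genus if $d\geq 2N-k$, and is of general type if $d>2N-k$.
These bounds were refined by Voisin \cite{Voi96}.
For surfaces of degree $d\geq 5$, Harris conjectured that every curve has geometric genus at least $\binom{d-1}{2}-3$, the genus of a tritangent plane section.
This was proved by Xu \cite[Theorem 1]{Xu94}.

Much less is known in characteristic $p>0$, where a smooth surface of large degree can even be unirational \cite{Shi74}.
Riedl and Woolf \cite{RW18} proved that a general hypersurface of degree $d\geq N+1$ is not uniruled, and they extended the theorem of Clemens on rational curves.
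To our knowledge, neither Ein's theorem for $k\geq 2$ nor the sharp genus bound has been available.
There is also a finer question, which has no counterpart in characteristic zero.
A general hyperplane section of $X$ has invertible Hasse--Witt matrix by \cite{Kob75}, so its $p$-rank is $\binom{d-1}{N-1}$.
How small can the $p$-rank of a divisor on $X$ be?

We answer this question in large degree.
In Section \ref{sec:1}, we attach to a variety $Y$ its \emph{unit rank} $u(Y)$, which counts the independent classes in top-degree $p$-adic \'etale cohomology that survive on an alteration.
For a proper curve, it is the $p$-rank of the Jacobian of the normalization.
For any proper $Y$, it is a lower bound for the stable rank of the Hasse--Witt matrix, and hence for the geometric genus, of every smooth alteration of $Y$.

\begin{thm2}\textup{(Theorem \ref{thm:main} and Corollary \ref{cor:genus})}
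There is an integer $d_0(N)$, independent of $p$, with the following property.
On a generic hypersurface $X\subset\PP^N$ of degree $d\geq d_0(N)$ in characteristic $p$, the minimum of $u(Y)$ over all prime divisors $Y$ is
\[\binom{d-1}{N-1}-N,\]
and only hyperplane sections attain it.
One can take $d_0(3)=34$.
On a generic surface of degree $d\geq 34$, the least geometric genus of a curve is also $\binom{d-1}{2}-3$.
\end{thm2}

For subvarieties of arbitrary dimension, we prove the following.

\begin{thm2}\textup{(Theorem \ref{thm:ein} and Corollary \ref{cor:gentype})}
Let $Y$ be a subvariety of dimension $k\geq 1$ of a generic hypersurface $X\subset \PP^N$ of degree $d$ in characteristic $p$.
If $d\geq 2N-k$, then $u(Y)\geq 1$, so every smooth projective alteration of $Y$ has positive geometric genus.
If $d\geq 3N-1$, every such alteration is of general type.
\end{thm2}

The bound $2N-k$ is Ein's.
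For $k=1$, it excludes all curves of $p$-rank zero, whatever their genus, in the range where \cite{RW18} excludes rational curves.
Our results fall short of those in characteristic zero in two respects.
We do not prove the sharp genus bound for $5\leq d\leq 33$, and our bound for general type is $3N-1$ instead of $2N$.

Let us recall why the known proofs need characteristic zero.
A subvariety $Y$ of a generic hypersurface belongs to a family whose base dominates the space of hypersurfaces.
By generic smoothness, every first-order deformation of $X$ carries $Y$ along.
This produces sections of the normal sheaf of $Y$, and adjunction turns them into canonical forms.
In characteristic $p$, the base may be inseparable over the space of hypersurfaces, and then the first step fails.

We use no first-order deformations.
Our basic estimate, Theorem \ref{thm:key}, concerns a family of subvarieties $Y$ of a variety $W$ with $u(W)>0$.
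It says that $u(Y)\geq r$ if the family passes through $r$ general points of $W$ and the codimension of $Y$ is odd.
To apply it, we let $\tau$ be a product of $N+1$ linear forms and let the equation of $X$ vary in the form $F_0-\tau GH$, with $F_0$ fixed.
All these hypersurfaces embed in two fixed varieties, of dimensions $N$ and $N+1$:
\[
\begin{tikzcd}
& X\arrow[ld,"v=GH"']\arrow[rd,"{(v,w)=(H,G)}"] & \\
U=\{F_0=\tau v\} && V=\{F_0=\tau vw\}.
\end{tikzcd}
\]
Both have unit rank one, and $Y$ has odd codimension in one of them.
It remains to count the general points through which $Y$ can be made to pass.
Sharpness comes from the purity of the $p$-rank stratification.

Several ingredients have predecessors.
The passage to powers of $W$ follows Mumford's argument on zero-cycles \cite{Mum68}.
For curves on surfaces, Theorem \ref{thm:key} is a $p$-rank analogue of Zariski's bound on the dimension of Severi varieties, for which see \cite{Tyo13} in characteristic $p$.
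Unit roots are used to rule out inseparable families of rational curves in \cite{RW18} and \cite{PZ21}.
Lemma \ref{lem:translate} is modelled on the Grassmannian technique of Riedl and Yang \cite{RY22}.

Section \ref{sec:1} introduces the unit rank and proves the basic estimate.
Section \ref{sec:2} relates the number of parameters of a subvariety to the number of general points on it.
In Section \ref{sec:3}, we construct $U$ and $V$ and move $Y$ inside them.
Section \ref{sec:4} contains the proofs of the two theorems above.

\section*{Notation}

Fix a prime $p$ and an uncountable algebraically closed field $\Omega$ of characteristic $p$.
Our statements are invariant under extension of algebraically closed fields, so we work over $\Omega$.
Varieties are integral and separated, and subvarieties are closed.
An alteration is a proper, surjective, generically finite morphism of varieties.
Every variety has a smooth alteration, meaning one with smooth source \cite[Theorem 4.1]{dJ96}.

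The letter $\kappa$, possibly decorated, denotes an algebraically closed subfield of $\Omega$ of finite transcendence degree, and $\kappa_0=\ov{\FF}_p$.
For a finite collection $z$ of points, forms or subvarieties, $\kappa\gen{z}$ is the smallest such field that contains $\kappa$ and over which $z$ is defined.
Its transcendence degree over $\kappa$ is written $\td(z/\kappa)$.
The \emph{locus} of a point over $\kappa$ is the smallest subvariety defined over $\kappa$ that contains it.
The point is \emph{generic} in $W$ over $\kappa$ if its locus is $W$.

We write $R_j$ for the space of forms of degree $j$ on $\PP^N$, and $s(j)=\binom{j+N}{N}$ for its dimension.
The Hilbert function of $Y\subset\PP^N$ is denoted by $h_Y$.

\section{The unit rank}\label{sec:1}

We first collect the facts that we need on \'etale cohomology with $p$-torsion coefficients.
We then bound the unit rank of a moving subvariety from below.

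\subsection{Cohomology in the top degree}

For a variety $W$ of dimension $n$, put
\[T(W)=\varprojlim_\nu H^n_c(W,\ZZ/p^\nu).\]
The groups $H^i_c(W,\ZZ/p^\nu)$ are finite and invariant under extension of the algebraically closed ground field.
Compactly supported cohomology of $p$-torsion sheaves vanishes above the dimension \cite[X, XVII]{SGA4}.
This vanishing has the following standard consequences.

\begin{l***}\label{lem:basic}
Let $W$ be a variety of dimension $n$ and let $\Lambda=\ZZ/p^\nu$.
\begin{enumerate}
\item The $\ZZ_p$-module $T(W)$ is finitely generated, and $T(W)/p^\nu=H^n_c(W,\Lambda)$.
\item If $W^\circ\subset W$ is open and dense, then $H^n_c(W^\circ,\Lambda)\to H^n_c(W,\Lambda)$ is surjective.
\item If $\pi\colon W\to B$ has fibers of dimension at most $k$ and $\dim B=n-k$, then $H^n_c(W,\Lambda)=H^{n-k}_c(B,R^k\pi_!\Lambda)$.
\item We have $T(W^r)=T(W)^{\otimes r}$. A permutation $\sigma$ of the factors of $W^r$ acts as $\mathrm{sgn}(\sigma)^n$ times the corresponding permutation of the tensor factors.
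\item If $W$ contains $\GG_m^n$ as an open subset whose complement is the total space of a line bundle, then $T(W)\cong\ZZ_p$.
\end{enumerate}
\end{l***}

\begin{proof}
By the vanishing, $H^n_c(W,-)$ is right exact on $p$-torsion sheaves, which gives (1).
In the same way, (2), (3) and (4) follow from the excision sequence, the Leray spectral sequence and the K\"unneth formula.
The Artin--Schreier sequence on $\PP^1$ shows that $R\Gamma_c(\mathbb{A}^1,\Lambda)=0$.
Hence $T(\GG_m)\cong\ZZ_p$, and the total space of a line bundle has no compactly supported cohomology.
This proves (5).
\end{proof}

\begin{prop}\label{prop:inj}
If $W$ is smooth and $\rho\colon W'\to W$ is an alteration, then the kernel of $\rho^*\colon T(W)\to T(W')$ is torsion.
\end{prop}

\begin{proof}
We may assume that $W'$ is smooth.
The group $H^i_c(W,\QQ_p)$ is the Frobenius-fixed part of the rigid cohomology $H^i_{\mathrm{rig},c}(W)$, functorially for proper morphisms; see \cite{ELS97}, or combine \cite[Theorem 1.1]{BBE07} with the Artin--Schreier--Witt sequence.
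Let $\alpha\in H^n_{\mathrm{rig},c}(W)$ be nonzero, where $n=\dim W$.
By Poincar\'e duality \cite{Ber97}, there is $\beta\in H^n_{\mathrm{rig}}(W)$ with $\mathrm{tr}(\alpha\cup\beta)\neq 0$.
Then $\mathrm{tr}(\rho^*\alpha\cup\rho^*\beta)=\deg(\rho)\,\mathrm{tr}(\alpha\cup\beta)$ is nonzero as well.
\end{proof}

\begin{defi}
The \emph{unit rank} $u(W)$ of a variety $W$ is the rank of the image of $T(W)\to T(W')$, where $W'\to W$ is a smooth alteration.
\end{defi}

Any two alterations are dominated by a smooth one, so Proposition \ref{prop:inj} shows that $u(W)$ does not depend on $W'$.
If $W$ is smooth, $u(W)$ is the rank of $T(W)$.

\begin{l***}\label{lem:u}
Let $W$ be a variety of dimension $n$.
\begin{enumerate}
\item For every alteration $W'\to W$, we have $u(W)\leq u(W')$.
\item If $W$ is the reduction of a proper scheme $\Phi$, then
$u(W)\leq \dim H^n(W,\FF_p)\leq h^n(\OO_\Phi)$.
\item If $W$ is a proper curve, then $u(W)$ is the $p$-rank of its normalization.
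\item If $u(W)>0$, there is $\alpha\in T(W)$ such that, for every $r\geq 1$, the pullback of $\alpha^{\otimes r}$ to any alteration of $W^r$ is not torsion.
\end{enumerate}
\end{l***}

\begin{proof}
Part (1) follows from the definition.
By the Artin--Schreier sequence, $H^n(W,\FF_p)$ is the Frobenius-fixed part of $H^n(\Phi,\OO_\Phi)$, so its dimension is the stable rank of Frobenius.
This gives (2).
For a curve, $T(W)$ surjects onto $T$ of the normalization by Lemma \ref{lem:basic} (2), which gives (3).
For (4), choose $\alpha$ that is not torsion on a smooth alteration $W'$.
Then $\alpha^{\otimes r}$ is not torsion on the smooth variety $W'^r$.
Any alteration of $W^r$ is dominated by an alteration of $W'^r$, and we apply Proposition \ref{prop:inj}.
\end{proof}

\subsection{Subvarieties through general points}

\begin{defi}
Let $W$ be a variety defined over $\kappa$, and let $Y\subset W$ be a subvariety, not necessarily defined over $\kappa$.
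We say that $Y$ is \emph{$r$-dense in $W$ over $\kappa$} if $Y^r$ lies in no proper closed subset of $W^r$ defined over $\kappa$.
\end{defi}

Equivalently, $r$ independent generic points of $Y$ over $\kappa\gen{Y}$ are independent generic points of $W$ over $\kappa$.
In geometric terms, the family obtained by spreading out $Y$ over $\kappa$ passes through $r$ general points of $W$.

\begin{thm}\label{thm:key}
Suppose that $u(W)>0$ and that $Y$ is $r$-dense in $W$ over $\kappa$.
If $r=1$, or if the codimension of $Y$ in $W$ is odd, then $u(Y)\geq r$.
\end{thm}

\begin{proof}
Let $n=\dim W$ and $k=\dim Y$, and let $\wtd Y\to Y$ be a smooth alteration.
Choose a finitely generated extension $L$ of $\kappa$ over which $Y$ and this alteration are defined.
Let $x$ be a generic point of $Y^r$ over $L$.

We first cut down the family.
Choose in $L$ a transcendence basis $t$ of $L(x)$ over $\kappa(x)$.
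Then $x$ is still generic in $W^r$ over $\kappa\gen{t}$.
After replacing $\kappa$ by $\kappa\gen{t}$ and $L$ by the compositum, we may assume that $L(x)$ is algebraic over $\kappa(x)$.

Spread out $\wtd Y\to Y$ to a proper morphism $\wtd\cY\to\cY\subset W\times B$, where $B$ is a $\kappa$-variety with function field $L$.
We may assume that $\cY$ and $\wtd\cY$ are flat over $B$ with geometrically integral fibers.
Let $Z$ and $\wtd Z$ be their $r$-fold fiber powers over $B$.
These are varieties of dimension $nr$, and $Z\to W^r$ is dominant.
Let $\ov B$ be a compactification of $B$, and let $Z_1$ be the closure of $Z$ in $W^r\times\ov B$.
Then $Z$ is open in $Z_1$, and $Z_1\to W^r$ is an $\mathfrak{S}_r$-equivariant alteration.
By Nagata's theorem, $\wtd Z\to Z$ extends to an alteration $\rho\colon\wtd Z_1\to Z_1$ with $\rho^{-1}(Z)=\wtd Z$.

Consider the operator
\[\varepsilon=\sum_{\sigma\in\mathfrak{S}_r}\mathrm{sgn}(\sigma)^n\sigma^*.\]
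Take $\alpha$ as in Lemma \ref{lem:u} (4).
By Lemma \ref{lem:basic} (4), we have $\varepsilon(\alpha^{\otimes r})=r!\,\alpha^{\otimes r}$.
It follows that
\begin{equation}\label{eq:map}
\rho^*\circ\varepsilon\colon T(Z_1)\longrightarrow T(\wtd Z_1)
\end{equation}
is not killed by any power of $p$.

Now suppose that $u(Y)<r$.
Since $r=1$ or $n+k$ is odd, $\varepsilon$ acts on $T(Y^r)=T(Y)^{\otimes r}$ as the antisymmetrization of tensors.
The image of $T(Y)$ in $T(\wtd Y)$ has rank less than $r$.
Therefore the composite of $\varepsilon$ with the pullback $T(Y^r)\to T(\wtd Y^r)$ has torsion image, and is killed by some $p^c$.

Fix $\nu$ and put $\Lambda=\ZZ/p^\nu$.
Let $\pi$ and $\wtd\pi$ be the projections of $Z$ and $\wtd Z$ to $B$.
The map of constructible sheaves
\[p^c\rho^*\varepsilon\colon R^{kr}\pi_!\Lambda\longrightarrow R^{kr}\wtd\pi_!\Lambda\]
vanishes at the generic point, hence on a dense open subset $B_\nu$ of $B$.
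By Lemma \ref{lem:basic} (3), $p^c\rho^*\varepsilon$ vanishes on $H^{nr}_c(\pi^{-1}(B_\nu),\Lambda)$.
This group surjects onto $H^{nr}_c(Z_1,\Lambda)$ by Lemma \ref{lem:basic} (2), and extension by zero commutes with $\rho^*$ and $\varepsilon$.
So $p^c$ kills \eqref{eq:map} modulo $p^\nu$.
As $c$ does not depend on $\nu$, this is a contradiction.
\end{proof}

\section{Counting general points}\label{sec:2}

Here we give criteria for a subvariety of $\PP^N$ to be $r$-dense.
They involve only transcendence degrees, so separability plays no role.

\subsection{Parameters and points}

Let $Y\subset\PP^N$ be a subvariety of dimension $k$, and put $b=\td(Y/\kappa)$.
Let $x_0,x_1,x_2,\ldots$ be independent generic points of $Y$ over $\kappa\gen{Y}$.
Any permutation of these points preserves their algebraic relations over $\kappa\gen{Y}$.
We call this \emph{symmetry}.
For $i\geq 1$, put
\[e_i=\td\bigl(x_i/\kappa\gen{x_1,\ldots,x_{i-1}}\bigr).\]

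\begin{l***}\label{lem:sum}
We have $e_1\geq e_2\geq\cdots\geq k$ and $\sum_{i}(e_i-k)=b$.
\end{l***}

\begin{proof}
The inequalities follow from symmetry and the genericity of $x_i$ in $Y$.
Suppose that $Y$ is cut out by forms of degree $D$.
Each $x_i$ imposes a new condition on the forms of degree $D$ through $x_1,\ldots,x_{i-1}$, unless all those forms vanish on $Y$.
Hence $Y$ is defined over $\kappa\gen{x_1,\ldots,x_i}$ for large $i$.
For such $i$, we get $e_1+\cdots+e_i=\td(Y,x_1,\ldots,x_i/\kappa)=b+ik$.
\end{proof}

\begin{prop}\label{prop:points}
The following statements hold.
\begin{enumerate}
\item If $Y$ is a divisor in a subvariety $S\subset\PP^N$ defined over $\kappa$, then $Y$ is $b$-dense in $S$ over $\kappa$.
\item Suppose that $k=N-2$ and that $Y$ is $1$-dense in $\PP^N$ over $\kappa$, and let $r=\lfloor b/2\rfloor$.
Then either $Y$ is $r$-dense in $\PP^N$ over $\kappa$, or there are $\kappa'\supset\kappa$ and a hypersurface $S\supset Y$ defined over $\kappa'$ such that $Y$ is $r$-dense in $S$ over $\kappa'$.
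\end{enumerate}
\end{prop}

\begin{proof}
In (1), every $e_i$ is $k$ or $k+1$, so $e_1=\cdots=e_b=k+1$ by Lemma \ref{lem:sum}.

In (2), let $j$ and $j'$ be the numbers of indices $i$ with $e_i=N$ and $e_i=N-1$, respectively.
Then $j\geq 1$ and $2j+j'=b$.
If $j'\leq 1$, then $j=r$ and the first alternative holds.

Suppose that $j'\geq 2$.
For a set $I$ of positive integers with $j\leq |I|<j+j'$, let $S_I$ be the locus of $x_0$ over $\kappa_I=\kappa\gen{x_i:i\in I}$.
By symmetry, it is a hypersurface.
If $I\subset I'$, then $S_{I'}\subset S_I$, so the two are equal.
Both sizes $j$ and $j+1$ are allowed, so any two of our sets are joined by a chain of inclusions.
Thus all $S_I$ are equal to a single hypersurface $S$.

The field $\kappa'=\kappa\gen{S}$ lies in every $\kappa_I$.
For disjoint $I$ and $I'$, the fields $\kappa_I$ and $\kappa_{I'}$ are algebraically independent over $\kappa\gen{Y}$.
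Hence $\kappa'\subset\kappa\gen{Y}$.
Since $x_0\in S$, it follows that $Y\subset S$.
Moreover, $x_0$ is generic in $S$ over $\kappa'\gen{x_1,\ldots,x_{j+j'-1}}$.
By symmetry, $Y$ is $(j+j')$-dense in $S$ over $\kappa'$.
Finally, $j+j'\geq r$.
\end{proof}

\subsection{Translating a family of forms}

\begin{l***}\label{lem:translate}
Let $\Sigma\subset\PP^N$ be a set of $r\in\{1,2\}$ points, with homogeneous ideal $J$.
Let $Z\subset J_d$ be a subvariety of codimension at most $c$.
Write $d=N+1+a+e$ with $a\geq0$, and suppose that $e\geq c+r-1$.
Then $Z+\ell_0\cdots\ell_N G\cdot R_e$ is dense in $R_d$ for general $\ell_0,\ldots,\ell_N\in R_1$ and $G\in R_a$.
\end{l***}

\begin{proof}
By the semicontinuity of fiber dimension, the forms $Q\in R_{d-e}$ for which $Z+QR_e$ is dense in $R_d$ form an open set.
So it suffices to find one such $Q$ that is a product of linear forms.

Let $\lambda_1,\lambda_2,\ldots$ be independent generic linear forms over a field of definition of $Z$ and $\Sigma$.
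For a set $I$ of $j\leq d-r+1$ indices, put $\lambda_I=\prod_{i\in I}\lambda_i$, and let $Z_I$ be the closure of $Z+\lambda_IJ_{d-j}$.
It is irreducible, and its codimension $c_j$ in $J_d$ depends only on $j$.
If $I\subset I'$, then $Z_I\supset Z_{I'}\supset Z$.
Thus $c_0\leq c_1\leq\cdots\leq c_{d-r+1}\leq c$.

We claim that $c_j=c_{j+1}$ implies $c_j=0$, for $j\leq d-r$.
Indeed, in that case $Z_I=Z_{I'}$ whenever $I\subset I'$ have sizes $j$ and $j+1$.
So all $Z_I$ with $|I|=j$ coincide.
Their common value is stable under translation by every $\lambda_IJ_{d-j}$.
The products $\lambda_I$ span $R_j$.
Moreover $R_jJ_{d-j}=J_d$, because $J$ is generated in degrees at most $r$.
The claim follows.

If $c_{d-e}>0$, the claim gives $c_{d-r+1}\geq 1+(e-r+1)>c$, which is absurd.
So $Z+QJ_e$ is dense in $J_d$ for $Q=\lambda_1\cdots\lambda_{d-e}$.
Finally, $J_d+QR_e=R_d$, since $Q$ vanishes at no point of $\Sigma$ and $e\geq r-1$.
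\end{proof}

\section{Moving inside open Calabi--Yau varieties}\label{sec:3}

We now construct the varieties to which Theorem \ref{thm:key} will be applied.

\subsection{The ambient varieties}

Let $\ell_0,\ldots,\ell_n$ be independent linear forms on $\PP^n$, with $n\geq 2$, and put $\tau=\ell_0\cdots\ell_n$.
A form $F_0$ of degree $d\geq n+1$ is \emph{transversal} if, at each point of $\{F_0=\tau=0\}$, the differentials of $F_0$ and of those $\ell_i$ that vanish there are linearly independent.
This condition depends only on $F_0$ modulo $\tau$.
Write $d=n+1+a+e$ with $a,e\geq 0$, and define
\begin{align*}
U&=\{F_0=\tau v\}\subset \mathrm{Tot}\bigl(\OO(a+e)\bigr),\\
V&=\{F_0=\tau vw\}\subset\mathrm{Tot}\bigl(\OO(e)\oplus\OO(a)\bigr),
\end{align*}
where $v$ and $(v,w)$ are the tautological sections.

\begin{l***}\label{lem:UV}
If $F_0$ is transversal, then $U$ is a smooth variety of dimension $n$ with $u(U)=1$.
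If moreover $\{F_0=0\}$ is smooth, then $V$ is a smooth variety of dimension $n+1$ with $u(V)=1$.
\end{l***}

\begin{proof}
At a singular point of $U$, we would have $\tau=F_0=0$ and $dF_0=v\,d\tau$, contrary to transversality.
At a singular point of $V$, we would have $\tau v=\tau w=F_0=0$ and $dF_0=vw\,d\tau$.
This contradicts the smoothness of $\{F_0=0\}$ if $vw=0$, and transversality otherwise.

The open subsets $\{\tau\neq0\}\subset U$ and $\{\tau w\neq 0\}\subset V$ are isomorphic to $\GG_m^n$ and $\GG_m^{n+1}$.
Their complements have smaller dimension, so $U$ and $V$ are irreducible.
Each complement is the total space of a line bundle with fiber coordinate $v$.
We conclude by Lemma \ref{lem:basic} (5).
\end{proof}

\subsection{The motion of a subvariety}\label{ssec:motion}

Let $X=\{F=0\}\subset\PP^N$ be a generic hypersurface of degree $d$, and let $Y\subset X$ be a subvariety of dimension $k\geq 1$.
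We apply to the pair $(F,Y)$ an element of $\mathrm{GL}_{N+1}$ that is generic over $\kappa_0\gen{F,Y}$.
The form $F$ remains generic, and $Y$ becomes $2$-dense in $\PP^N$ over $\kappa_0$.

Write $d=N+1+a+e$ with $a,e\geq0$.
Choose linear forms $\ell=(\ell_0,\ldots,\ell_N)$ and forms $G\in R_a$, $H\in R_e$, with all coefficients algebraically independent over $\kappa_0\gen{F,Y}$.
Put
\[\tau=\ell_0\cdots\ell_N,\qquad F_0=F+\tau GH,\qquad \kappa_1=\kappa_0\gen{\ell,F_0},\qquad \kappa=\kappa_1\gen{G}.\]
The coefficients of $\ell,F_0,G,H$ are algebraically independent over $\kappa_0$.
So Lemma \ref{lem:UV} applies, and gives varieties $U$ and $V$ defined over $\kappa_1$.
The sections $v=GH$ and $(v,w)=(H,G)$ embed $X$, and hence $Y$, as a closed subvariety of $U$ and of $V$.

\begin{prop}\label{prop:move}
In this situation, the following statements hold.
\begin{enumerate}
\item We have $\td(Y/\kappa)\geq h_Y(e)$.
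\item If $r\in\{1,2\}$ and $e\geq r(N-k)-1$, then $Y$ is $r$-dense in $\PP^N$ over $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
The forms $H'\in R_e$ such that $F_0-\tau GH'$ vanishes on $Y$ form an affine space that is defined over $\kappa\gen{Y}$ and contains $H$.
Since $\tau G$ does not vanish on $Y$, its dimension is $s(e)-h_Y(e)$.
As $\td(H/\kappa)=s(e)$, we obtain (1).

For (2), let $x$ be a generic point of $Y^r$ over $\kappa\gen{H,Y}$, and let $J$ be the ideal of its $r$ components.
Let $Z\subset J_d$ be the locus of $F$ over $\kappa_0\gen{x}$.
We have $\td(F,x/\kappa_0)\geq s(d)+rk$ and $\td(x/\kappa_0)=rN$.
So the codimension of $Z$ in $J_d$ is at most $r(N-1-k)$.

The forms $\ell,G,H$ are generic over $\kappa_0\gen{F,x}$.
Hence $F_0$ is generic in the closure of $Z+\tau GR_e$ over $\kappa_0\gen{x,\ell,G}$.
By Lemma \ref{lem:translate}, this closure is $R_d$.
Thus $(x,\ell,G,F_0)$ is generic in $(\PP^N)^r\times R_1^{N+1}\times R_a\times R_d$ over $\kappa_0$.
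In particular, $x$ is generic in $(\PP^N)^r$ over $\kappa$.
\end{proof}

\begin{prop}\label{prop:apply}
In the same situation, we have $u(Y)\geq r$ in each of the following cases.
\begin{enumerate}
\item The variety $Y$ is $r$-dense in $\PP^N$ over $\kappa$, and $r\leq s(a)$.
\item The variety $Y$ is $1$-dense in $\PP^N$ over $\kappa$, and there are $\kappa'\supset\kappa$ and a subvariety $S\subset\PP^N$ defined over $\kappa'$ in which $Y$ is a divisor and is $r$-dense over $\kappa'$.
\end{enumerate}
\end{prop}

\begin{proof}
The projection $U\to\PP^N$ is an isomorphism over $\{\tau\neq 0\}$, and this open set meets $Y$.

In case (1), $Y$ is therefore $r$-dense in $U$ over $\kappa$.
We claim that it is also $r$-dense in $V$ over $\kappa_1$.
Let $x_1,\ldots,x_r$ be independent generic points of $Y$ over $\kappa\gen{H,Y}$.
They are independent generic points of $\PP^N$ over $\kappa_1\gen{G}$, so $G$ is generic in $R_a$ over $\kappa_1\gen{x_1,\ldots,x_r}$.
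Since $r\leq s(a)$, these points impose independent conditions on $R_a$.
Hence the $r$ values $(G/\ell_0^a)(x_i)$ are algebraically independent over $\kappa_1\gen{x_1,\ldots,x_r}$.
The images of the $x_i$ in $V$ thus have total transcendence degree $r(N+1)$ over $\kappa_1$, as claimed.
The codimension of $Y$ is odd in one of $U$ and $V$, and Theorem \ref{thm:key} applies there.

In case (2), let $S'$ be the closure of $S\cap\{\tau\neq0\}$ in $U$.
It contains $Y$, so it is $1$-dense in $U$ over $\kappa$.
Theorem \ref{thm:key} gives $u(S')>0$.
Now $S'$ is defined over $\kappa'$, and the divisor $Y$ is $r$-dense in $S'$ over $\kappa'$.
A second application of Theorem \ref{thm:key} gives $u(Y)\geq r$.
\end{proof}

\section{Proof of the main theorems}\label{sec:4}

Throughout this section, $X=\{F=0\}\subset\PP^N$ is a generic hypersurface of degree $d$, and $N\geq 3$.

\subsection{Subvarieties of arbitrary dimension}

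\begin{thm}\label{thm:ein}
Let $Y\subset X$ be a subvariety of dimension $k\geq 1$.
If $d\geq 2N-k$, then $u(Y)\geq 1$.
If $d\geq 3N-2k+1$, then $u(Y)\geq 2$.
\end{thm}

\begin{proof}
In Section \ref{ssec:motion}, take $(r,a)=(1,0)$ in the first case and $(r,a)=(2,1)$ in the second.
In both cases, $r\leq s(a)$ and $e=d-N-1-a\geq r(N-k)-1$.
Now combine Proposition \ref{prop:move} (2) with Proposition \ref{prop:apply} (1).
\end{proof}

By Lemma \ref{lem:u} and Serre duality, the same lower bounds hold for the geometric genus of any smooth projective alteration of $Y$.

\begin{cor}\label{cor:gentype}
If $d\geq 3N-1$, then every smooth projective alteration $M$ of a positive-dimensional subvariety of $X$ is of general type.
\end{cor}

\begin{proof}
By Theorem \ref{thm:ein}, every positive-dimensional subvariety of $X$ has unit rank at least $2$.
In particular, $h^0(\omega_M)\geq2$.
Choose $m$ such that the image of the $m$-canonical map has the largest possible dimension.
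Let $M'$ be the normalization of the graph of this map, and let $\varphi\colon M'\to B$ be the morphism with connected fibers in its Stein factorization.
Let $A$ be the pullback to $B$ of the hyperplane bundle.
By maximality, the ratio of two pluricanonical forms on $M$ of the same degree is algebraic over $\Omega(B)$, so it lies in $\Omega(B)$.

The morphism $M'\to M$ is an isomorphism outside a subset of codimension at least two in $M$.
So $H^0(M',\omega_{M'}\otimes\varphi^*A^{j})$ embeds in $H^0(M,\omega_M^{1+jm})$.
Taking $j$ large, we see that $\varphi_*\omega_{M'}$ has rank at most one.
By duality on the generic fiber and generic base change, a general fiber $\Phi$ of $\varphi$ satisfies $h^{\dim\Phi}(\OO_\Phi)\leq 1$.
It is irreducible, and $\Phi_{\mathrm{red}}$ is an alteration of its image in $X$.
By Lemma \ref{lem:u}, this image has unit rank at most one.
Hence it is a point, and $\dim B=\dim M$.
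\end{proof}

\subsection{Lower bounds for divisors}

Put $g=\binom{d-1}{N-1}$, the geometric genus of a smooth hyperplane section of $X$.

\begin{prop}\label{prop:bounds}
Suppose that $d\geq N+2$, and let $Y\subset X$ be a prime divisor.
\begin{enumerate}
\item If $d=N+1+a+e$ with $a\geq 0$ and $e\geq 1$, then
\[u(Y)\geq\min\bigl\{s(a),\lfloor h_Y(e)/2\rfloor\bigr\}.\]
\item If $Y$ lies on an irreducible hypersurface $S$ of degree $m$, then
\[u(Y)\geq h_Y(d-N-1)-s(m)+1.\]
\item If $Y$ is a hyperplane section, then $u(Y)\geq g-N$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we use the construction of Section \ref{ssec:motion}.
By Proposition \ref{prop:move}, $Y$ is $1$-dense in $\PP^N$ over $\kappa$ and $\td(Y/\kappa)\geq h_Y(e)$.
The two alternatives of Proposition \ref{prop:points} (2) lead to the two cases of Proposition \ref{prop:apply}, and each gives the asserted bound.

For (2), we use the same construction with $a=0$, moving $S$ together with $(F,Y)$.
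Again $Y$ is $1$-dense in $\PP^N$ over $\kappa$.
Put $\kappa'=\kappa\gen{S}$.
Since $\td(S/\kappa)\leq s(m)-1$, we have
\[\td(Y/\kappa')\geq h_Y(d-N-1)-s(m)+1.\]
Now apply Proposition \ref{prop:points} (1) over $\kappa'$, and then Proposition \ref{prop:apply} (2).

For (3), write $Y=X\cap\Pi$.
We work in the hyperplane $\Pi\cong\PP^{N-1}$, with coordinates defined over $\kappa_0\gen{\Pi}$.
Let $f=F|_\Pi$, and let $D$ be the dimension of the space of forms of degree $d$ on $\Pi$.
Since $F$ is generic and $\td(\Pi/\kappa_0)\leq N$, we have $\td(f/\kappa_0\gen{\Pi})\geq D-N$.

Choose linear forms $\ell_0,\ldots,\ell_{N-1}$ and a form $H$ of degree $d-N$ on $\Pi$, with coefficients algebraically independent over $\kappa_0\gen{F,\Pi}$.
Note that $H$ has $g$ coefficients.
Put
\[\tau=\ell_0\cdots\ell_{N-1},\qquad f_0=f+\tau H,\qquad \kappa=\kappa_0\gen{\Pi,\ell,f_0}.\]
Since $H=(f_0-f)/\tau$, we obtain
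\[\td(f/\kappa)=\td(f,H/\kappa)\geq (D-N+g)-D=g-N.\]
The divisor $Y$ determines $f$ up to a scalar, and the congruence $f\equiv f_0 \bmod \tau$ determines the scalar.
So $\td(Y/\kappa)\geq g-N$.
By Proposition \ref{prop:points} (1), $Y$ is $(g-N)$-dense in $\Pi$ over $\kappa$.

A hyperplane section of a smooth hypersurface has only finitely many singular points.
By Bertini's theorem, $f$ is therefore transversal, and so is $f_0$.
The variety $U=\{f_0=\tau v\}$ over $\Pi$ has unit rank one by Lemma \ref{lem:UV}.
The section $v=H$ embeds $Y$ in $U$ as a divisor that is $(g-N)$-dense over $\kappa$.
Theorem \ref{thm:key} finishes the proof.
\end{proof}

\subsection{Hyperplane sections of small $p$-rank}

The reverse inequality uses the purity of the $p$-rank stratification, which goes back to Oort \cite{Oor74} for abelian varieties; see also \cite{Zin01}.
Since our fibers may be singular, we include the standard argument.

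\begin{prop}\label{prop:purity}
If $d\geq N+2$, some hyperplane section $Y$ of $X$ satisfies
\[\dim H^{N-2}(Y,\FF_p)\leq g-N.\]
\end{prop}

\begin{proof}
Let $\pi\colon\cY\to P$ be the family of hyperplane sections over the dual projective space, and put $E=R^{N-2}\pi_*\OO_\cY$.
There is an exact sequence
\[0\to E\to H^{N-1}(X,\OO_X(-1))\otimes\OO_P(-1)\to H^{N-1}(X,\OO_X)\otimes\OO_P\to 0.\]
So $E$ is a vector bundle of rank $g$, compatible with base change.
Its pullback to a positive-dimensional variety finite over $P$ has no nonzero section.

The Frobenius-fixed vectors form a closed subgroup scheme $\mathcal{A}$ of the total space of $E$.
It is affine and \'etale over $P$, with fibers $H^{N-2}(Y,\FF_p)$.
Let $B\subset P$ be a positive-dimensional subvariety whose general fiber has $\FF_p$-dimension $f\geq 1$.
Then all fibers over $B$ have dimension at most $f$, with equality on an open subset $B^\circ$ over which $\mathcal{A}$ is finite.

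The linearly independent $f$-tuples form an open and closed subscheme $\mathcal{A}'$ of the $f$-fold fiber power of $\mathcal{A}|_B$.
It is affine over $B$, and finite, \'etale and surjective over $B^\circ$.
By Chevalley's theorem, the inclusion $B^\circ\to B$ is affine.
Hence $B\setminus B^\circ$ is empty or of pure codimension one.
If it were empty, a component of $\mathcal{A}'$ would be finite over $B$ and would carry a nonzero section of $E$.
So $B$ contains a prime divisor over which all fibers have dimension at most $f-1$.

Start with $B=P$ and repeat this step $N$ times, stopping earlier if the fibers become zero.
Since $g\geq N$, we reach a point with the required property.
\end{proof}

\subsection{The sharp bound}

For $d\geq 4$, the Picard group of $X$ is generated by $\OO_X(1)$.
This is the Grothendieck--Lefschetz theorem \cite[XII]{SGA2} if $N\geq 4$, and Deligne's form of Noether's theorem \cite[XIX]{SGA7} if $N=3$; both hold in every characteristic.
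Thus every hyperplane section is a prime divisor.
Moreover, every prime divisor $Y$ is the complete intersection of $X$ with an irreducible hypersurface of some degree $m$.
For $0\leq j<d$, we then have
\begin{equation}\label{eq:hilb}
h_Y(j)=\begin{cases}s(j)-s(j-m)&\text{if } m\leq j,\\ s(j)&\text{if } m>j.\end{cases}
\end{equation}

\begin{l***}\label{lem:num}
Put $e=\lfloor d/2\rfloor$ and $a=d-N-1-e$.
There is an integer $d_0(N)$ such that, for $d\geq d_0(N)$, we have $a\geq 2$ and
\[s(a)\geq g+1,\qquad s(e)\geq 2(g+1),\qquad s(d-N-1)-s(d-N-3)-s(2)\geq g.\]
One can take $d_0(3)=34$.
\end{l***}

\begin{proof}
As $d\to\infty$, we have $g\sim d^{N-1}/(N-1)!$.
The first two left-hand sides have order $d^N$, and the third is asymptotic to $2g$.
This gives $d_0(N)$.

Let $N=3$.
The third inequality reads $(d-3)^2-10\geq\binom{d-1}{2}$, which holds for $d\geq 10$.
The triple $(s(a),s(e),g)$ equals $(560,1140,528)$ for $d=34$ and $(680,1140,561)$ for $d=35$.
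So the first two inequalities hold in these degrees.
When $d$ increases by $2$, both $a$ and $e$ increase by $1$.
Since $a\leq e\leq d/2$, both $s(a)$ and $s(e)$ are then multiplied by at least $1+6/(d+2)$.
Meanwhile $g+1$ is multiplied by at most $1+(4d-2)/((d-1)(d-2))$, which is smaller for $d\geq 12$.
We conclude by induction.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $d\geq d_0(N)$.
The minimum of $u(Y)$ over the prime divisors $Y\subset X$ is $g-N$.
If $Y$ is not a hyperplane section, then $u(Y)>g$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:bounds} (3), Proposition \ref{prop:purity} and Lemma \ref{lem:u} (2), the minimum over hyperplane sections is $g-N$.
Now let $Y$ be cut out by a hypersurface of degree $m\geq 2$, and take $a$ and $e$ as in Lemma \ref{lem:num}.

If $m>e$, then $h_Y(e)=s(e)$ by \eqref{eq:hilb}, and Proposition \ref{prop:bounds} (1) gives $u(Y)\geq g+1$.

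If $m\leq e$, then $2\leq m\leq d-N-3$.
Proposition \ref{prop:bounds} (2) and \eqref{eq:hilb} give
\[u(Y)\geq s(d-N-1)-\bigl(s(d-N-1-m)+s(m)\bigr)+1.\]
The sum in parentheses is a convex function of $m$ that takes the same value at $m=2$ and $m=d-N-3$.
So it is at most $s(d-N-3)+s(2)$, and again $u(Y)\geq g+1$.
\end{proof}

\begin{cor}\label{cor:genus}
Let $X\subset\PP^3$ be a generic surface of degree $d\geq 34$.
Among the normalizations of the integral curves on $X$, the least $p$-rank and the least genus are both equal to $\binom{d-1}{2}-3$.
Either minimum is attained only by plane sections.
\end{cor}

\begin{proof}
The genus is at least the $p$-rank.
By Theorem \ref{thm:main} and Lemma \ref{lem:u} (3), it only remains to find a curve of geometric genus at most $g-3$.
Let $t$ denote the coefficients of the universal form of degree $d$.
The universal surface over the discrete valuation ring $\ZZ[t]_{(p)}$ is a lift of $X$ whose generic fiber is a generic surface in characteristic zero.
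After a finite extension, this fiber has a tritangent plane section of geometric genus $g-3$ \cite[Theorem 1]{Xu94}.
That section specializes to a plane section of $X$, which is integral.
The geometric genus does not increase under specialization to an integral curve, so we are done.
\end{proof}

\begin{rmk}
The number $34$ comes from the parity condition in Theorem \ref{thm:key}.
A curve has even codimension in the threefold $U$, so we pass to $V$ and divide the available degree $d-4$ between $G$ and $H$.
For $5\leq d\leq 33$, Proposition \ref{prop:bounds} still bounds the $p$-rank of every curve from below, and the least $p$-rank of a plane section is still $\binom{d-1}{2}-3$.
We do not know whether another curve can have smaller $p$-rank in these degrees.
\end{rmk}

\begin{thebibliography}{BBE07}

\bibitem[Ber97]{Ber97} P.~Berthelot, \emph{Dualit\'e de Poincar\'e et formule de K\"unneth en cohomologie rigide}, C. R. Acad. Sci. Paris S\'er. I \textbf{325} (1997).

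\bibitem[BBE07]{BBE07} P.~Berthelot, S.~Bloch and H.~Esnault, \emph{On Witt vector cohomology for singular varieties}, Compos. Math. \textbf{143} (2007).

\bibitem[Cle86]{Cle86} H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem[dJ96]{dJ96} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[Ein88]{Ein88} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988).

\bibitem[ELS97]{ELS97} J.-Y. \'Etesse and B.~Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents II: z\'eros et p\^oles unit\'es}, Invent. Math. \textbf{127} (1997).

\bibitem[Kob75]{Kob75} N.~Koblitz, \emph{$p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compos. Math. \textbf{31} (1975).

\bibitem[Mum68]{Mum68} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968).

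\bibitem[Oor74]{Oor74} F.~Oort, \emph{Subvarieties of moduli spaces}, Invent. Math. \textbf{24} (1974).

\bibitem[PZ21]{PZ21} Zs.~Patakfalvi and M.~Zdanowicz, \emph{Ordinary varieties with trivial canonical bundle are not uniruled}, Math. Ann. \textbf{380} (2021).

\bibitem[RW18]{RW18} E.~Riedl and M.~Woolf, \emph{Rational curves on complete intersections in positive characteristic}, J. Algebra \textbf{494} (2018).

\bibitem[RY22]{RY22} E.~Riedl and D.~Yang, \emph{Applications of a Grassmannian technique to hyperbolicity, Chow equivalency, and Seshadri constants}, J. Algebraic Geom. \textbf{31} (2022).

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. \textbf{305}, Springer, 1973.

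\bibitem[SGA7]{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[Shi74]{Shi74} T.~Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. \textbf{211} (1974).

\bibitem[Tyo13]{Tyo13} I.~Tyomkin, \emph{On Zariski's theorem in positive characteristic}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem[Voi96]{Voi96} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996); correction, \textbf{49} (1998).

\bibitem[Xu94]{Xu94} G.~Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. \textbf{39} (1994).

\bibitem[Zin01]{Zin01} T.~Zink, \emph{On the slope filtration}, Duke Math. J. \textbf{109} (2001).

\end{thebibliography}
\end{document}
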